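\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Res}{\mathcal R}
\newcommand{\Pd}{\mathcal P_2(\R^d)}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\title[Growth versus dissipation]{Growth versus dissipation: \L ojasiewicz inequalities without displacement convexity}
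\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanchet and Bolte showed that the gradient and functional \L ojasiewicz inequalities are equivalent for displacement convex functionals. We remove the convexity assumption for free energies made of a relative entropy and a mean-field term of class $C^k$, and we find the exact range of exponents. If the reference measure satisfies a logarithmic Sobolev inequality, which is necessary, the equivalence holds near a bounded set of minimisers when $\theta\ge 1/k$ and $\theta>1/4$. The second restriction disappears if the minimisers are finite in number, and neither restriction can be relaxed. For arbitrary $\lambda$-convex functionals with $\lambda<0$ we compute the best gradient inequality implied by a given convex growth profile, and we characterise the profiles that force the gradient dynamics to converge.
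\end{abstract}

\maketitle

\section{Introduction}

The trend to equilibrium of a gradient system is usually quantified by one of two inequalities going back to \L ojasiewicz. The \emph{gradient inequality} bounds the power $1-\theta$ of the excess energy by the slope, and gives convergence rates. The \emph{functional inequality} bounds the distance to the minimisers by the power $\theta$ of the excess energy, and is easier to check. For the relative entropy and $\theta=1/2$ they are the logarithmic Sobolev and Talagrand inequalities.

Blanchet and Bolte \cite[Theorem 1]{BB} proved that, in the Monge-Kantorovich space, the first inequality implies the second for $\lambda$-convex functionals, and that the converse holds for convex ones. The direct implication is in fact valid in any complete metric space \cite{AC}. The converse is known for convex functions in Hilbert spaces \cite{BDLM,BNPS} and in metric spaces \cite{HM}; see also \cite{DV}. When $\lambda<0$, the argument of Otto and Villani \cite[Corollary 3.1]{OV} requires a growth that dominates $|\lambda|\W_2^2/2$. Without any assumption the converse is false, even for the entropy \cite{CG}.

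These results leave out the free energies of interacting particles near a phase transition, whose growth is weak and whose minimisers may form a continuum. For such energies, gradient inequalities have been obtained under non-degeneracy conditions \cite{MR}, or from analyticity with an unspecified exponent \cite{CJS}, and they have been compared with inequalities for the particle system \cite{Mon}. To our knowledge they have not been derived from growth alone.

In this article we do so, with no convexity and no smallness assumption. Theorem~\ref{t:main} says that the gradient inequality amounts to three conditions: the functional inequality with the same exponent, the absence of other critical values, and a logarithmic Sobolev inequality for the reference measure. Near the minimum the second condition follows from the other two. For a smooth interaction this holds for all $\theta>1/4$, and for all $\theta$ if there are finitely many minimisers. Theorem~\ref{t:sharp} shows that the range is optimal in each regularity class. Theorem~\ref{t:lambda} returns to the whole class of $\lambda$-convex functionals of \cite{BB}, where neither diffusion nor smoothness is available, and determines what remains of the converse.

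Several ingredients are borrowed. The reduction to finite dimension is the method of Simon \cite{Simon} and Chill \cite{Chill}. The comparison of a measure with its Gibbs measure is used for linearly convex energies in \cite{NWS,Chizat}. In Euclidean space, the equivalence for $C^2$ functions and $\theta=1/2$ is due to Rebjock and Boumal \cite{RB}, and the case of an isolated zero of an analytic function is classical \cite{BL,Gw}.

Section~\ref{s:main} contains the three theorems and their proofs. Section~\ref{s:appl} deals with McKean-Vlasov and granular media energies. The standard facts that we use are gathered in Section~\ref{s:app}.

\section{\L ojasiewicz inequalities for non-convex functionals}\label{s:main}

\subsection{Main results}

Let $\gamma=e^{-V}\dd x$ be a probability measure on $\R^d$, with $V$ locally Lipschitz and $\int e^{a|x|^2}\dd\gamma<\infty$ for some $a>0$. Denote by $\B$ the Banach space of Lipschitz functions modulo constants, normed by the Lipschitz constant. Denote by $\mathcal M$ the Banach space of signed measures with finite norm $\int(1+|x|)\dd|\mu|$.

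Let $k\in\{2,3,\dots,\infty\}$. We say that $\F:\Pd\to\R$ is \emph{of class $C^k$} if there is a map $\F':\Pd\to\B$ and a constant $L$ such that
\begin{equation}\label{F}
\F[\nu]-\F[\rho]=\int_0^1\!\!\int \F'[(1-t)\rho+t\nu]\dd(\nu-\rho)\dd t,
\qquad \|\F'[\nu]-\F'[\rho]\|\le L\,\W_1(\nu,\rho),
\end{equation}
and if $\F'$ extends to a $C^{k-1}$ map from an open subset of $\mathcal M$ to $\B$. Here are two examples.
\begin{itemize}
\item $\frac12\iint W\dd\rho\dd\rho$ is of class $C^\infty$ if $W\in C^2(\R^{2d})$ is symmetric, $W(\cdot,0)$ is Lipschitz and $\nabla_x\nabla_yW$ is bounded.
\item $G(\int\phi\dd\rho)$ is of class $C^k$ if $\phi:\R^d\to\R^n$ is Lipschitz and $G\in C^k(\R^n)$ has a bounded Hessian.
\end{itemize}

For $u\in\B$ let $\gamma_u$ be the probability measure proportional to $e^{-u}\gamma$. With $\Ent$ the relative entropy and $\I$ the relative Fisher information, the \emph{free energy}, the \emph{Gibbs measure} of $\rho$ and the \emph{dissipation} are
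\begin{equation}\label{J}
\J[\rho]=\Ent(\rho|\gamma)+\F[\rho],\qquad \tilde\rho=\gamma_{\F'[\rho]},\qquad \D[\rho]=\I(\rho|\tilde\rho).
\end{equation}
We call $\rho$ \emph{critical} if $\D[\rho]=0$, that is, if $\rho=\tilde\rho$. Its energy is then a \emph{critical value}.

\medskip
\noindent{\bf The two inequalities.} Write $\hat\J=\min\J$ and $\Sm={\rm Argmin}\,\J$. Let $r_0\in(\hat\J,+\infty)$ and $\theta\in(0,1]$.

\begin{property}[Gradient inequality] For some $c_g>0$,
\begin{equation}\label{lg}
\hat\J<\J[\rho]\le r_0\quad\Rightarrow\quad c_g\,(\J[\rho]-\hat\J)^{1-\theta}\le\sqrt{\D[\rho]}.
\end{equation}
\end{property}

\begin{property}[Functional inequality] For some $c_f>0$,
\begin{equation}\label{lf}
\hat\J<\J[\rho]\le r_0\quad\Rightarrow\quad c_f\,\W_2(\rho,\Sm)^{1/\theta}\le\J[\rho]-\hat\J.
\end{equation}
\end{property}

We say that a property holds \emph{locally} if it holds for some $r_0>\hat\J$.

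\begin{remark}\label{r:slope}
For $\rho,\nu\in\dom\J$, assumption \eqref{F} gives
\begin{equation}\label{tangent}
\big|\J[\nu]-\J[\rho]-\Ent(\nu|\tilde\rho)+\Ent(\rho|\tilde\rho)\big|\le\tfrac L2\,\W_1^2(\nu,\rho).
\end{equation}
So $\J$ and $\Ent(\cdot|\tilde\rho)$ have the same metric slope and the same subgradients at $\rho$. By \eqref{fisher},
\begin{equation}\label{slope}
\sqrt{\D[\rho]}\le|\nabla|\J[\rho]\le\|\xi\|_\rho\qquad\text{for all }\xi\in\partial\J[\rho].
\end{equation}
In particular minimisers are critical, and \eqref{lg} implies the gradient property of \cite{BB}. When $V+\F'[\rho]$ is semiconvex, as in all our counterexamples, $\sqrt{\D[\rho]}$ is the least norm of a subgradient \cite[Theorem 10.4.13]{AGS}, so the two formulations agree.
\end{remark}

\begin{theorem}[Equivalence without convexity]\label{t:main}
Let $\J$ be given by \eqref{J}, with $\F$ of class $C^k$ and $\Sm$ non-empty and bounded in $\Pd$. Assume that
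\begin{equation}\label{range}
\theta\ge 1/k,\qquad\text{and}\qquad\text{either $\theta>1/4$ or $\Sm$ is finite.}
\end{equation}
\begin{itemize}
\item[(i)] The gradient inequality \eqref{lg} holds if and only if the following three conditions do:
\begin{itemize}
\item[(a)] the functional inequality \eqref{lf} holds, with the same $\theta$ and $r_0$;
\item[(b)] $\J$ has no critical value in $(\hat\J,r_0]$;
\item[(c)] $\gamma$ satisfies a logarithmic Sobolev inequality.
\end{itemize}
\item[(ii)] Under {\rm (c)}, inequality \eqref{lg} holds locally if and only if \eqref{lf} holds locally.
\item[(iii)] Under {\rm (c)}, if \eqref{lf} holds locally and $\theta>1/4$, then both inequalities hold locally with exponent $1/2$.
\end{itemize}
\end{theorem}

\begin{theorem}[The range \eqref{range} is optimal]\label{t:sharp}
Let $d\ge1$ and let $\gamma$ be the standard Gaussian measure.
\begin{itemize}
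\item[(i)] If $\theta<1/k$, there is $\F$ of class $C^k$ such that $\J$ has a unique minimiser, satisfies \eqref{lf} locally, and has a sequence of critical values decreasing strictly to $\hat\J$.
\item[(ii)] For each $\theta'\in(0,1]$ there is $\F$ of class $C^\infty$ such that $\Sm$ is compact and, for some $r_0$, conditions {\rm (a)} and {\rm (b)} hold with every $\theta\le1/4$, whereas \eqref{lg} with exponent $\theta'$ does not hold locally.
\end{itemize}
\end{theorem}

\begin{remark}
(a) It is observed in \cite[Remark 1(e)]{BB} that growth does not exclude critical values. Under \eqref{range} and (c) this is the only obstruction, and it cannot occur near $\hat\J$.\\
(b) The transition at $1/4$ is abrupt. For smooth $\F$, a growth exponent above $1/4$ yields the gradient exponent $1/2$, while the growth exponent $1/4$ guarantees no prescribed gradient exponent.\\
(c) Unlike in the convex case, our constant $c_g$ comes from a compactness argument and is not explicit.
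\end{remark}

We turn to general $\lambda$-convex functionals. Fix $\lambda\le0$, $R_0>0$, and a convex function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, positive and $C^1$ on $(0,\infty)$. Let $\mathcal C$ be the class of proper lower semi-continuous functionals on $\Pd$ that are $\lambda$-convex along generalised geodesics, have minimum $0$, and satisfy
\[
\J[\rho]\le\omega(R_0)\quad\Rightarrow\quad\omega(\W_2(\rho,\Sm))\le\J[\rho].
\]
Kurdyka's inequality asks for $\varphi\in C^0[0,s_0)\cap C^1(0,s_0)$, with $s_0>0$, $\varphi(0)=0$ and $\varphi'>0$, such that $\varphi'(\J)\,|\nabla|\J\ge1$ wherever $0<\J<s_0$. Set
\[
h(r)=\omega(r)+\tfrac\lambda2r^2 .
\]

\begin{theorem}[Exact thresholds for $\lambda$-convex functionals]\label{t:lambda}\
\begin{itemize}
\item[(i)] For all $\J\in\mathcal C$ and $r\in(0,R_0]$,
\[
\inf\big\{|\nabla|\J[\rho]:\J[\rho]=\omega(r)\big\}\ge h(r)^+/r .
\]
A single $\J\in\mathcal C$ attains this bound for all these $r$.
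\end{itemize}
Assume now that $\lambda<0$ and that $h>0$ on $(0,R_0]$.
\begin{itemize}
\item[(ii)] All $\J\in\mathcal C$ satisfy Kurdyka's inequality if and only if $\int_0^{R_0}r^2/h(r)\dd r<\infty$.
\item[(iii)] If $\int_0^{R_0}r/\sqrt{h(r)}\dd r<\infty$, every gradient trajectory of every $\J\in\mathcal C$ with initial energy at most $\omega(R_0)$ has finite length and converges to a minimiser. If the integral diverges, some such trajectory does not converge.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Let $\omega(r)=c_fr^{1/\theta}$. For $\lambda=0$ the bound in (i) is \cite[Theorem 1(ii)]{BB}. For $\lambda<0$, part (i) shows that growth implies the local gradient inequality throughout $\mathcal C$ exactly when $\theta>1/2$, or $\theta=1/2$ and $c_f>|\lambda|/2$. So Theorem~\ref{t:main} cannot follow from $\lambda$-convexity.\\
(b) For $\omega(r)=|\lambda|r^2/2+r^p$ with $\lambda<0$ and $p>2$, Kurdyka's inequality is guaranteed if and only if $p<3$, and convergence if and only if $p<4$.
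\end{remark}

\subsection{Proofs of the main results}

We normalise $\hat\J=0$ and represent $u\in\B$ by the function vanishing at the origin, so that $|u(x)|\le\|u\|\,|x|$. Expanding $e^{-u}$ in series and using the Gaussian moment of $\gamma$, we see that $u\mapsto\gamma_u$ is $C^\infty$ for each of the norms $\int(1+|x|)^j\dd|\mu|$, with differential $v\mapsto-(v-\int v\dd\gamma_u)\gamma_u$. In particular this map is continuous for $\W_2$. Set
\[
E(u)=\J[\gamma_u]=-\int u\dd\gamma_u-\log\int e^{-u}\dd\gamma+\F[\gamma_u],\qquad \Res(u)=u-\F'[\gamma_u].
\]
Then $\Res:\B\to\B$ is $C^{k-1}$, and $E$ is $C^k$ with
\begin{equation}\label{dE}
{\rm d}E(u)\,v=\Cov_{\gamma_u}(\Res(u),v).
\end{equation}

The first lemma is a uniform version of a perturbation result of Aida and Shigekawa \cite{AS}.

\begin{lemma}[Lipschitz perturbations]\label{l:lsi}
Assume that, for some $v\in\B$ and $A>0$, one has $\Ent(\rho|\gamma_v)\le A(1+\I(\rho|\gamma_v))$ for all $\rho$ of finite entropy. Then for each $\ell$ there is $C$ such that
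\[
\W_2^2(\rho,\gamma_u)\le C\,\Ent(\rho|\gamma_u)\le C^2\,\I(\rho|\gamma_u)\qquad\text{for all $\rho$ and all $\|u\|\le\ell$.}
\]
\end{lemma}

\begin{proof}
All constants are uniform in $u$. By \eqref{DV},
\begin{equation}\label{moment}
\int|x|^2\dd\rho\le C(1+\Ent(\rho|\gamma_v)).
\end{equation}
Since $|\log(\gamma_u/\gamma_v)|\le C(1+|x|)$, we obtain from \eqref{moment}, the assumption and \eqref{shift} that
\[
\Ent(\rho|\gamma_u)\le C(1+\Ent(\rho|\gamma_v))\le A'(1+\I(\rho|\gamma_u)).
\]
By the facts recalled in Section~\ref{s:ent}, it remains to prove a uniform Poincar\'e inequality.

Let $g$ be bounded and Lipschitz, with $\int_{B_R}g\dd\gamma_u=0$ and $\int g^2\dd\gamma_u=1$. Put $e=\int|\nabla g|^2\dd\gamma_u$. Apply \eqref{DV} to the measure $g^2\gamma_u$ and the function $\log(1/\gamma_u(B_R^c))\mathbf 1_{B_R^c}$. This gives
\[
\int_{B_R^c}g^2\dd\gamma_u\le\frac{A'(1+4e)+\log2}{\log(1/\gamma_u(B_R^c))}\le\frac12+e
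\]
for a large $R$ independent of $u$ and $g$. On $B_R$ the density of $\gamma_u$ lies between two positive constants, so $\int_{B_R}g^2\dd\gamma_u\le C_Re$. Hence $e\ge1/(2C_R+2)$, which gives the Poincar\'e inequality.
\end{proof}

\begin{lemma}[Compactness]\label{l:ps}
Assume {\rm (c)}. On any subset of $\dom\J$ where $\|\F'\|$ is bounded, in particular on any bounded subset,
\begin{equation}\label{gibbs}
\W_2^2(\rho,\tilde\rho)+|\J[\rho]-\J[\tilde\rho]|\le C\,\D[\rho].
\end{equation}
A bounded sequence in $\dom\J$ with $\D[\rho_j]\to0$ has a subsequence that converges for $\W_2$ to a critical measure $\rho$, with $\J[\rho_j]\to\J[\rho]$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:lsi} and \eqref{tangent} with $\nu=\tilde\rho$ give \eqref{gibbs}. A bounded sequence of $\Pd$ has a subsequence converging for $\W_1$ to some $\rho\in\Pd$. Then $\F'[\rho_j]\to\F'[\rho]$ in $\B$, so $\W_2(\tilde\rho_j,\tilde\rho)\to0$ and $\J[\tilde\rho_j]\to\J[\tilde\rho]$. By \eqref{gibbs} the same limits hold with $\rho_j$ in place of $\tilde\rho_j$, and $\rho=\tilde\rho$.
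\end{proof}

\begin{lemma}[Reduction to finite dimension]\label{l:red}
Let $\rho_*\in\Sm$. There are $n\ge0$, a Lipschitz map $\phi:\R^d\to\R^n$ and a $C^{k-1}$ map $z\mapsto u(z)\in\B$, defined near $0\in\R^n$, with the following properties. Put $m[\rho]=\int\phi\dd(\rho-\rho_*)$ and $f(z)=\J[\gamma_{u(z)}]$.
\begin{itemize}
\item[(i)] One has $\gamma_{u(0)}=\rho_*$ and $m[\gamma_{u(z)}]=z$. The function $f$ is $C^k$ and $\nabla^2f(0)=0$.
\item[(ii)] Every $\nu\in\Sm$ close to $\rho_*$ equals $\gamma_{u(m[\nu])}$.
\item[(iii)] Assume {\rm (c)}. For $\rho\in\dom\J$ close to $\rho_*$, the point $z=m[\tilde\rho]$ is close to $0$ and
\[
\J[\rho]\le f(z)+C\,\D[\rho],\qquad|\nabla f(z)|^2\le C\,\D[\rho].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_*=\F'[\rho_*]$, so that $\gamma_{u_*}=\rho_*$ and $\Res(u_*)=0$. The form $\langle v,w\rangle=\Cov_{\rho_*}(v,w)$ is continuous and positive definite on $\B$. The map $v\mapsto(v-\int v\dd\rho_*)\rho_*$ is compact from $\B$ to $\mathcal M$, by Ascoli's theorem and dominated convergence. Thus $A={\rm d}\Res(u_*)$ is the identity plus a compact operator. By \eqref{dE}, the form $\langle Av,w\rangle={\rm d}^2E(u_*)(v,w)$ is symmetric. Therefore $N=\ker A$ has finite dimension $n$, and the range of $A$ lies in $N^\perp$. Both have codimension $n$, so the range equals $N^\perp$.

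Let $\phi=(\phi_1,\dots,\phi_n)$ be an orthonormal basis of $N$, and $P$ the orthogonal projection onto $N$. The map
\[
\Psi(u)=\big((1-P)\Res(u),\,m[\gamma_u]\big)\in N^\perp\times\R^n
\]
has the invertible differential $v\mapsto(Av,-\langle v,\phi\rangle)$ at $u_*$. It is thus a local $C^{k-1}$ diffeomorphism, and we set $u(z)=\Psi^{-1}(0,z)$.

(i) Write $\Res(u(z))=\sum_ia_i(z)\phi_i$. Differentiating $m[\gamma_{u(z)}]=z$ gives $\Cov_{\gamma_{u(z)}}(\phi_i,\partial_ju)=-\delta_{ij}$. By \eqref{dE},
\begin{equation}\label{gradf}
\partial_jf(z)=-a_j(z)=-\langle\Res(u(z)),\phi_j\rangle .
\end{equation}
So $f$ is $C^k$, and $\partial_i\partial_jf(0)=-\langle A\,\partial_iu(0),\phi_j\rangle=0$.

(ii) The element $u=\F'[\nu]$ is close to $u_*$. As $\nu$ is critical, $\gamma_u=\nu$ and $\Psi(u)=(0,m[\nu])$.

(iii) The element $u=\F'[\rho]$ is close to $u_*$, and $\gamma_u=\tilde\rho$. By \eqref{F} and \eqref{gibbs},
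\[
\|\Res(u)\|=\|\F'[\rho]-\F'[\tilde\rho]\|\le C\sqrt{\D[\rho]}.
\]
The points $\Psi(u)$ and $\Psi(u(z))$ differ by $((1-P)\Res(u),0)$. Hence $\|u-u(z)\|\le C\sqrt{\D[\rho]}$, and $\|\Res\|\le C\sqrt{\D[\rho]}$ on the whole segment $[u,u(z)]$. Now \eqref{gradf} bounds $\nabla f(z)$, and \eqref{dE} gives $|\J[\tilde\rho]-f(z)|\le C\,\D[\rho]$. We conclude with \eqref{gibbs}.
\end{proof}

The threshold $1/4$ comes from the next lemma. Balls are closed.

\begin{lemma}[Growth at a degenerate minimum]\label{l:fd}
Let $f\ge0$ be $C^k$ near $0\in\R^n$, with $f(0)=0$ and $\nabla^2f(0)=0$. Let $\delta$ be the distance to its zero set. Assume that $f\ge c\,\delta^p$ near $0$, where $c>0$ and $2\le p\le k$, $p<\infty$.
\begin{itemize}
\item[(i)] If $p<4$, then $f$ vanishes near $0$.
\item[(ii)] If $0$ is an isolated zero, then $f^{1-1/p}\le C|\nabla f|$ near $0$.
\end{itemize}
\end{lemma}

\begin{proof}
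(i) Let $T_x$ be the Taylor polynomial of $f$ at $x$ of order $\min(k,3)$. Since $p\le k$ and $p<4$,
\[
|f(y)-T_x(y)|\le\varepsilon(\varrho)\,|y-x|^p\quad\text{for }x,y\in B_\varrho,\qquad\text{with }\varepsilon(\varrho)\to0\text{ as }\varrho\to0 .
\]
We have $T_0=0$, because its cubic part is odd and $f\ge0$. Hence $f(y)=o(|y|^p)$ and $\delta(y)=o(|y|)$.

By equivalence of norms and scaling, there is $M\ge2$ such that all polynomials $T$ of degree at most $3$ satisfy
\[
\sup_{B(x,2r)}|\nabla T|\le\frac M{4r}\sup_{B(x,r)}|T| .
\]
Choose $\varrho$ so small that $M\delta(y)\le|y|/2$ on $B_\varrho$ and $2(2M)^p\varepsilon(\varrho)<c$.

Suppose that $\delta(x_0)>0$ for some $x_0\in B_{\varrho/4}$. Let $x$ maximise $M\delta(x)-|x-x_0|$ on $B_\varrho$, and put $r=M\delta(x)$. The maximum is positive, so $|x-x_0|<r\le|x|/2$. It follows that $|x|\le\varrho/2$ and $B(x,2r)\subset B_\varrho$. For $y\in B(x,r)$, maximality gives $\delta(y)\le2r/M$. So there is a zero $y'\in B(x,2r)$ of $f$ with $|y-y'|\le 2r/M$, and
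\[
|T_x(y)|\le|T_x(y')|+\tfrac12\sup_{B(x,r)}|T_x|\le\varepsilon(\varrho)(2r)^p+\tfrac12\sup_{B(x,r)}|T_x| .
\]
Taking the supremum over $y$, we get $f(x)=T_x(x)\le2\varepsilon(\varrho)(2r)^p<c\,\delta(x)^p$, a contradiction.

(ii) Let $T$ be the Taylor polynomial of $f$ at $0$ of order $j=\lceil p\rceil\le k$. The Bochnak-\L ojasiewicz inequality \cite{BL} states that an analytic function with $T(0)=0$ satisfies $|z|\,|\nabla T(z)|\ge|T(z)|/2$ near $0$. As $f(z)\ge c|z|^p\ge c|z|^j$,
\[
|z|\,|\nabla f(z)|\ge\tfrac12f(z)-o(|z|^j)\ge\tfrac14f(z)
\]
near $0$. It remains to use $|z|\le(f(z)/c)^{1/p}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:main}.}

\smallskip
\noindent$\bullet$ \emph{Necessity of {\rm (a)}, {\rm (b)} and {\rm (c)}.} This part does not use \eqref{range}. Assume \eqref{lg}. Condition (b) is clear.

For (a) we follow the usual argument \cite{AC}. Let $\J[\rho]\le r_0$ and $0<\sigma<\theta c_g$. Ekeland's principle, applied to the lower semi-continuous functional $\J^\theta$, gives $\nu$ with
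\[
\J[\nu]^\theta+\sigma\W_2(\rho,\nu)\le\J[\rho]^\theta,\qquad|\nabla|(\J^\theta)[\nu]\le\sigma .
\]
If $\J[\nu]>0$, then \eqref{slope} and \eqref{lg} bound this slope from below by $\theta c_g$. Hence $\nu\in\Sm$, and \eqref{lf} holds with $c_f=(\theta c_g)^{1/\theta}$.

Suppose that (c) fails, and let $\rho_*\in\Sm$. By Lemma~\ref{l:lsi} with $\gamma_v=\rho_*$, there are measures $\nu_j$ such that $H_j=\Ent(\nu_j|\rho_*)$ is finite and exceeds $j(1+\I(\nu_j|\rho_*))$. Fix $\eta\in(0,r_0)$, and for large $j$ set
\[
t_j=\eta/H_j,\qquad\rho_j=(1-t_j)\rho_*+t_j\nu_j .
\]
By \eqref{moment}, $\W_1(\rho_j,\rho_*)=t_j\W_1(\nu_j,\rho_*)\le Ct_j\sqrt{H_j}\to0$. Since $s\log s$ is convex and superadditive,
\[
\eta+t_j\log t_j+(1-t_j)\log(1-t_j)\le\Ent(\rho_j|\rho_*)\le\eta .
\]
Thus $\J[\rho_j]\to\eta$, by \eqref{tangent} at $\rho_*$. On the other hand, \eqref{shift} and the convexity of $\I$ give
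\[
\sqrt{\D[\rho_j]}\le\sqrt{t_j\,\I(\nu_j|\rho_*)}+L\W_1(\rho_j,\rho_*)\to0 .
\]
This contradicts \eqref{lg}.

\smallskip
\noindent$\bullet$ \emph{For $\theta>1/2$ neither inequality can hold.} It suffices to exclude \eqref{lf}. With the notation of Lemma~\ref{l:red}, choose $v\in N^\perp$ with $\langle v,v\rangle=1$, and let $\rho_t=\gamma_{u_*+tv}$. Then
\[
\J[\rho_t]=O(t^2),\qquad m[\rho_t]=o(t),\qquad\int v\dd(\rho_t-\rho_*)=-t+o(t).
\]
Inequality \eqref{lf} would give $\nu_t\in\Sm$ with $\W_2(\rho_t,\nu_t)=o(t)$. Then $m[\nu_t]=o(t)$, so $\int v\dd(\nu_t-\rho_*)=o(t)$ by Lemma~\ref{l:red}(ii). As $v$ is Lipschitz, this is a contradiction.

\smallskip
\noindent$\bullet$ \emph{The gradient inequality near a minimiser.} Assume now (a), (c) and $\theta\le1/2$. Let $\rho_*\in\Sm$ and let $f$ be given by Lemma~\ref{l:red}. For small $z$, choose $\nu\in\Sm$ with $\W_2(\gamma_{u(z)},\nu)\le2\W_2(\gamma_{u(z)},\Sm)$. Then $\nu$ is close to $\rho_*$, so $f(m[\nu])=0$. By \eqref{lf},
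\[
\delta(z)\le|m[\gamma_{u(z)}]-m[\nu]|\le C\,\W_2(\gamma_{u(z)},\Sm)\le Cf(z)^\theta .
\]
Thus Lemma~\ref{l:fd} applies with $p=1/\theta\le k$. If $\theta>1/4$, then $f$ vanishes near $0$, and we set $\vartheta=1/2$. Otherwise $\Sm$ is finite, $0$ is an isolated zero of $f$, and we set $\vartheta=\theta$. In both cases $f^{1-\vartheta}\le C|\nabla f|$ near $0$. Lemma~\ref{l:red}(iii) then gives
\begin{equation}\label{local}
\J[\rho]^{1-\vartheta}\le C\sqrt{\D[\rho]}\qquad\text{for $\rho\in\dom\J$ close to $\rho_*$ with $\D[\rho]\le1$.}
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Conclusion.} Suppose that \eqref{lg} with exponent $\vartheta$ fails. Then there are $\rho_j$ with $0<\J[\rho_j]\le r_0$ and $\sqrt{\D[\rho_j]}=o(\J[\rho_j]^{1-\vartheta})$. This sequence is bounded, by (a) and the boundedness of $\Sm$. By Lemma~\ref{l:ps} a subsequence converges to a critical measure $\rho_*$, with $\J[\rho_*]=\lim\J[\rho_j]\le r_0$. Under (b), $\rho_*$ is a minimiser, and \eqref{local} is contradicted. Since $\vartheta\ge\theta$ and $r_0<\infty$, this proves (i).

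If \eqref{lg} with exponent $\vartheta$ fails for every $r_0$, we may take $\J[\rho_j]\to0$. Then $\rho_*$ is a minimiser even without (b), and we reach the same contradiction. Together with the necessity of (a), this proves (ii) and (iii). \hfill$\Box$

\bigskip

The counterexamples depend on finitely many moments. Let $\phi:\R^d\to\R^n$ be Lipschitz, with $1,\phi_1,\dots,\phi_n$ linearly independent. Put
\[
\Lambda(a)=\log\int e^{a\cdot\phi}\dd\gamma,\qquad\gamma^a=e^{a\cdot\phi-\Lambda(a)}\gamma .
\]
As $\nabla^2\Lambda>0$, the map $\nabla\Lambda$ is a diffeomorphism of $\R^n$ onto an open set $\mathcal O$. The Legendre transform $\Lambda^*$ is non-negative, and smooth on $\mathcal O$.

\begin{lemma}[Lifting]\label{l:lift}
Assume {\rm (c)}. Let $\F[\rho]=G(\int\phi\dd\rho)$, where $G\in C^2$ has a bounded Hessian, and let $f=\Lambda^*+G$. For $z=\nabla\Lambda(a)$,
\[
\J[\gamma^a]=f(z),\qquad\D[\gamma^a]\le C|\nabla f(z)|^2,
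\]
and the critical measures are the $\gamma^a$ with $\nabla f(z)=0$.

Assume moreover that $\min f=0$, that $K=\{f\le r_0\}$ is a compact subset of $\mathcal O$, and that $\dist(\cdot,\{f=0\})\le Cf^\theta$ on $K$ with $\theta\le1/2$. Then $\Sm$ is compact and \eqref{lf} holds.
\end{lemma}

\begin{proof}
Let $z=\int\phi\dd\rho$. For all $a$ we have $\Ent(\rho|\gamma)=\Ent(\rho|\gamma^a)+a\cdot z-\Lambda(a)$. Hence $\J[\rho]\ge f(z)$, and
\[
\J[\rho]=\Ent(\rho|\gamma^a)+f(z)\qquad\text{if }z=\nabla\Lambda(a).
\]
Also $\tilde\rho=\gamma^{-\nabla G(z)}$. For $\rho=\gamma^a$, the function $\log(\rho/\tilde\rho)$ therefore equals $\nabla f(z)\cdot\phi$ up to a constant. This gives the first part.

Under the additional assumptions, $\Sm=\{\gamma^{a'}:f(\nabla\Lambda(a'))=0\}$ is compact. If $\J[\rho]\le r_0$, then $z=\nabla\Lambda(a)\in K$. Let $z'=\nabla\Lambda(a')$ be a zero of $f$ nearest to $z$. The map $(\nabla\Lambda)^{-1}$ is Lipschitz on $K$, and $\I(\gamma^a|\gamma^{a'})\le C|a-a'|^2$. By Lemma~\ref{l:lsi},
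\[
\W_2(\rho,\Sm)\le\W_2(\rho,\gamma^a)+\W_2(\gamma^a,\gamma^{a'})\le C\sqrt{\J[\rho]}+C|z-z'|\le C\J[\rho]^\theta.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:sharp}.}
Take $\phi(x)=(\sin jx_1)_{1\le j\le n}$, so that $0\in\mathcal O$. Let $\chi\in C_c^\infty(\mathcal O;[0,1])$ equal $1$ on an open ball $B$ centred at $0$. Given a non-negative $f_0\in C^k(\R^n)$ with a non-empty zero set contained in $B$, choose $G=\chi(f_0-\Lambda^*)+1-\chi$. Then $\F$ is of class $C^k$ and
\[
f=\chi f_0+(1-\chi)(1+\Lambda^*).
\]
For small $r_0$ the set $\{f\le r_0\}$ is a compact subset of $B$, where $f=f_0$. By Lemma~\ref{l:lift} it remains to choose $f_0$.

\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (i)}.} Let $n=1$, $p=1/\theta>k$ and $f_0(z)=|z|^p(2+\sin(4p\log|z|))$. This function is $C^k$ and at least $|z|^p$. Its derivative changes sign infinitely often as $z\downarrow0$.

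\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (ii)}.} Fix an integer $N\geq2$ with $4N\theta'>1$. For $a\in\R^n$, $n\ge2$, set
\begin{equation}\label{q}
y=1-2e^{-|a|^2/16},\qquad b=a_1^Ne^{-|a|^2/16},\qquad q(a)=3y^4-8y^3b+6y^2b^2 .
\end{equation}
Since $q=\frac13y^4+6y^2(b-\frac23y)^2$, the zero set of $q$ is the sphere $\Sigma=\{y=0\}$, and
\begin{equation}\label{qgrowth}
q\ge c\min\big(1,\dist(\cdot,\Sigma)^4\big).
\end{equation}
As $q$ is analytic and $\Sigma$ is compact, the classical \L ojasiewicz inequality shows that $q$ has no small positive critical value.

As a polynomial in $(y,b)$, it satisfies $\partial_yq=12y(y-b)^2$. So on $\{y=b\}$ we have $q=b^4$ and $\nabla q=4b^3\nabla b$. By the implicit function theorem in the variable $a_2$, this set contains a sequence with $a_1\ne0$ that tends to $(0,4\sqrt{\log2},0,\dots,0)\in\Sigma$. Along this sequence,
\begin{equation}\label{qflat}
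q\asymp a_1^{4N}\to0,\qquad|\nabla q|=O(|a_1|^{4N-1})=o(q^{1-\theta'}).
\end{equation}
We take $n=2$ and $f_0(z)=q(Rz)$, with $R$ so large that $\Sigma/R\subset B$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem~\ref{t:lambda}.} We fix a unit vector $e\in\R^d$ and use the facts of Section~\ref{s:conv}.

\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (i)}.} The lower bound is the argument of \cite{OV}. If $\J[\rho]=\omega(r)$, then $s=\W_2(\rho,\Sm)$ lies in $(0,r]$, and \eqref{hwi} gives
\[
|\nabla|\J[\rho]\ge\frac{\omega(r)}s+\frac{\lambda s}2\ge\frac{h(r)}r .
\]
For the equality, let $M_j[\rho]=\int|x|^j\dd\rho$ and $\beta(r)=\omega(r)/r-\lambda r/2$. The function $\beta$ is positive and non-decreasing. With $\kappa=\beta(R_0)$, the functional
\[
\J=\max\big\{\kappa M_1+\tfrac\lambda2M_2,\ \omega(\sqrt{M_2})\big\}
\]
belongs to $\mathcal C$, and $\Sm=\{\delta_0\}$. Let $t=\beta(r)/\kappa\le1$ and $\rho=(1-t^2)\delta_0+t^2\delta_{re/t}$. Then $M_1=rt$ and $M_2=r^2$, so both terms of the maximum equal $\omega(r)$. The first term provides the subgradient $(\kappa+\lambda r/t)e\,\mathbf 1_{x\ne0}$, which coincides $\rho$-a.e.\ with $h(r)x/r^2$ and has norm $|h(r)|/r$. The second provides $\omega'(r)x/r$. If $h(r)<0$, a convex combination of the two is zero.

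\smallskip
From now on we assume $\lambda=-1$, after dividing $\J$ and $\omega$ by $|\lambda|$. Then $\omega'(r)\ge\omega(r)/r>r/2$ on $(0,R_0]$.

\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (ii)}.} By (i), the choice $\varphi'(\omega(r))=r/h(r)$ works for all $\J\in\mathcal C$, and no smaller one works for the extremal functional. So the criterion is $\int_0 r\omega'/h<\infty$. It implies $\int_0r^2/h<\infty$, because $\omega'>r/2$.

Conversely, assume $\int_0r^2/h<\infty$ and put $\ell=\log(\max_{[0,R_0]}h/h)\ge0$. Then $\ell\le r^2/h+2|\log r|+C$ is integrable, so $\liminf_{\varepsilon\to0}\varepsilon\ell(\varepsilon)=0$. We conclude from
\[
\int_\varepsilon^{R_0}\frac{r\omega'}h\dd r=\int_\varepsilon^{R_0}\Big(\frac{r^2}h-r\ell'\Big)\dd r\le\varepsilon\ell(\varepsilon)+\int_0^{R_0}\Big(\frac{r^2}h+\ell\Big)\dd r .
\]

\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (iii)}, convergent integral.} Along a trajectory put $r(t)=\W_2(\rho_t,\Sm)$ and $y=\J[\rho_t]-r^2/2\ge h(r)$. Taking the infimum over $\nu\in\Sm$ in \eqref{evi} and differentiating, we get $-r\dot r\ge y\ge h(r)$. Thus $r$ decreases to $0$. The energy identity reads $|\dot\rho|^2=-\dot y-r\dot r$. As long as $r>0$,
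\[
|\dot\rho|\le\frac{|\dot\rho|^2+y}{2\sqrt y}\le-\frac{\rm d}{{\rm d}t}\sqrt y-\frac{r\dot r}{\sqrt{h(r)}} .
\]
The trajectory is stationary once $r=0$. Its length is therefore at most $\sqrt{\J[\rho_0]}+\int_0^{R_0}r/\sqrt h\dd r$, and it converges to a point of $\Sm$.

\smallskip
\noindent$\bullet$ \emph{Proof of {\rm (iii)}, divergent integral.} We build a trajectory that drifts along a line of minimisers. For $r\in(0,R_0]$ let $u(r)$ be the positive root of
\[
P_r(u)=u^2+(2r-\omega'(r))u-2h(r).
\]
Since $P_r(\omega')=2r\omega'-2\omega+r^2>0$, we have $u<\omega'$. Set
\[
p=r+u,\qquad w=u(\omega'-u)=2rp-r^2-2\omega>0,\qquad z(r)=\int_r^{R_0}\frac{\sqrt w}u,\qquad Z=z-\sqrt w,
\]
and $Q_r(\zeta,\sigma)=p(r)\sigma-\frac12\sigma^2-\frac12(\zeta-Z(r))^2$.

\begin{claim}\label{c:1}
For $r,s\in(0,R_0]$ one has $Q_r(z(s),s)\le\omega(s)$, with equality if $s=r$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{c:1}.}
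The equation $P_r(u)=0$ reads $p^2=2\omega(r)+\omega'(r)(p-r)$. If $r<s<p(r)$, convexity of $\omega$ gives $2\omega(s)+\omega'(s)(p(r)-s)\ge p(r)^2$. This means $P_s(p(r)-s)\le0$, so $p(r)\le p(s)$. If $s\ge p(r)$, then $p(s)>p(r)$ as well. Thus the continuous function $p$ is non-decreasing.

In the sense of Stieltjes measures, ${\rm d}w=2r\dd p-2(w/u)\dd r$. Hence ${\rm d}Z=-(r/\sqrt w)\dd p\le0$. Using $\omega'=u+w/u$, we find
\[
\frac{\rm d}{{\rm d}s}\big[\omega(s)-Q_r(z(s),s)\big]=p(s)-p(r)+(Z(s)-Z(r))\,z'(s).
\]
This is non-negative for $s>r$ and non-positive for $s<r$. The bracket vanishes at $s=r$, by the second formula for $w$. \hfill$\Box$

\begin{claim}\label{c:2}
One has $z(r)\to+\infty$ as $r\to0$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{c:2}.}
Let $A=\{r\in(0,R_0]:\omega'(r)\le3r/2\}$. On $A$ the equation for $u$ gives $u\le4h/r$. Hence $w/u^2=\omega'/u-1\ge r^2/(8h)-1$, and $\sqrt w/u\ge r/\sqrt{8h}-1$. Moreover $h'=\omega'-r\ge r/2-r\mathbf 1_A$ on $(0,R_0]$. Dividing by $\sqrt h$ and integrating,
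\[
\int_{A\cap[\varepsilon,R_0]}\frac r{\sqrt h}\dd r\ge\int_\varepsilon^{R_0}\frac r{2\sqrt h}\dd r-2\sqrt{h(R_0)} .
\]
The right-hand side tends to $+\infty$ as $\varepsilon\to0$. \hfill$\Box$

\smallskip
For $\rho\in\Pd$ put $\zeta=\int x\cdot e\dd\rho$ and $\sigma=(\int|x-\zeta e|^2\dd\rho)^{1/2}$, so that $M_2=\zeta^2+\sigma^2$. Define
\[
\J[\rho]=\max\Big\{\omega(\sigma),\ \sup_{0<r\le R_0}Q_r(\zeta,\sigma)\Big\}.
\]
As functions of a random variable with law $\rho$, $\zeta$ is linear and $\sigma$ is a seminorm. So $Q_r+M_2/2=p\sigma+Z\zeta-Z^2/2$ is convex, and $\J$ is $(-1)$-convex. Its minimisers are the Dirac masses on the line $\R e$, and $\W_2(\rho,\Sm)=\sigma$. Thus $\J\in\mathcal C$.

Let $\dot r=-u(r)$ with $r(0)=R_0$. Let $Y$ be a centred random vector with $\E|Y|^2=1$, and put $X_t=z(r(t))e+r(t)Y$. By Claim~\ref{c:1}, $Q_{r(t)}$ touches $\J$ from below at the law of $X_t$. Its gradient there is $uY-\sqrt w\,e=-\dot X_t$. The laws of $X_t$ therefore form a trajectory of $\J$, with initial energy $\omega(R_0)$. Its mean moves at the bounded speed $\sqrt w$ and, by Claim~\ref{c:2}, goes to infinity. So it is defined for all times and does not converge. \hfill$\Box$

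\section{Applications to functional inequalities}\label{s:appl}

\subsection{McKean-Vlasov energies}

Let $V$ be locally Lipschitz, and the sum of a uniformly convex function and a bounded one. Then (c) holds by the Bakry-\'Emery and Holley-Stroock theorems \cite{BGL}. Let $W\in C^2(\R^d)$ be even, with bounded first and second derivatives of any size. Consider
\[
\J[\rho]=\int\rho\log\rho\dd x+\int V\dd\rho+\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y).
\]

\begin{proposition}[Nonlinear logarithmic Sobolev and Talagrand inequalities]
The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that $\J[\rho]-\hat\J\le C\int|\nabla(\log\rho+V+W*\rho)|^2\dd\rho$ for all $\rho\in\dom\J$.
\item[(ii)] All critical measures are minimisers, and there are $c>0$ and $p\in[2,4)$ such that $c\,\W_2(\rho,\Sm)^p\le\J[\rho]-\hat\J$ whenever the right-hand side is small enough.
\end{itemize}
\end{proposition}

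\begin{proof}
Here $\F'[\rho]=W*\rho$ is bounded in $\B$. By \eqref{moment} the sublevel sets of $\J$ are bounded, and they are compact for $\W_1$ by lower semi-continuity. So $\Sm$ is non-empty and bounded, and (i) implies (ii) with $p=2$ by Theorem~\ref{t:main}.

Assume (ii), and suppose that $\D[\rho_j]=o(\J[\rho_j]-\hat\J)$ with $\rho_j\in\dom\J\setminus\Sm$. As $\J[\tilde\rho]$ is bounded, \eqref{gibbs} gives $\J-\hat\J\le C(1+\D)$. Hence $\J[\rho_j]$ is bounded and $\D[\rho_j]\to0$. By Lemma~\ref{l:ps}, $\J[\rho_j]\to\hat\J$. This contradicts Theorem~\ref{t:main}(iii).
\end{proof}

If $V$ is also semiconvex, then $\J$ is $\lambda$-convex for some $\lambda$, and \cite[Theorem 2]{BB} applies to
\[
\partial_t\rho=\Delta\rho+\dive\big(\rho\,\nabla(V+W*\rho)\big).
\]
By Theorem~\ref{t:main}, the functional inequality \eqref{lf} alone then gives rates in $\W_2$ for all initial data of low energy. Convergence to a minimiser is exponential if $\theta>1/4$. It takes place at the rate $O(t^{-\theta/(1-2\theta)})$ if $\theta\le1/4$ and $\Sm$ is finite.

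\subsection{Granular media with quadratic attraction}

The failure at $\theta=1/4$ already occurs for a two-body interaction, and arbitrarily close to the convex case of \cite{BB}.

\begin{proposition}[An almost convex counterexample]
Let $d\ge2$, $\lambda<0$ and $\theta'\in(0,1]$. There is a smooth bounded function $U$ such that
\[
\J[\rho]=\int\rho\log\rho\dd x+\int U\dd\rho+\frac14\iint|x-y|^2\dd\rho(x)\dd\rho(y)
\]
is $\lambda$-convex, has a compact set of minimisers and satisfies \eqref{lf} locally with $\theta=1/4$, but does not satisfy \eqref{lg} locally with exponent $\theta'$.
\end{proposition}

\begin{proof}
Let $q$ be given by \eqref{q} with $n=d$, and let $\mathcal N$ be the standard Gaussian measure. The function $q-3$ is a sum of polynomials multiplied by $e^{-j|a|^2/16}$, $1\le j\le4$. Its Fourier transform is thus a sum of polynomials multiplied by $e^{-4|\xi|^2/j}$, and it remains in the Schwartz class after multiplication by $e^{|\xi|^2/2}$. Hence $q=\psi*\mathcal N$, where $\psi-3$ is a real Schwartz function.

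For small $\varepsilon>0$ set $U=-\log(1-\varepsilon\psi)$ and $g=-\log(1-\varepsilon q)$. We may assume that $\nabla^2U\ge\lambda$ and $\|\nabla^2g\|\le1/2$. The entropy and the quadratic attraction are convex, so $\J$ is $\lambda$-convex.

Up to an additive constant, $\J$ is the functional of Lemma~\ref{l:lift} with $\gamma$ proportional to $e^{-U}\mathcal N$, $\phi(x)=x$ and $G(z)=g(0)-|z|^2/2$. Condition (c) holds as $U$ is bounded. A Gaussian change of variables gives $\Lambda(a)=|a|^2/2-g(a)+g(0)$. So $z=\nabla\Lambda(a)=a-\nabla g(a)$ is a bi-Lipschitz change of variables of $\R^d$, and
\[
f(z)=g(a)-\tfrac12|\nabla g(a)|^2,\qquad\nabla f(z)=\nabla g(a).
\]
From $g\ge0$ and $\|\nabla^2g\|\le1/2$ we get $|\nabla g|^2\le g$. Therefore $f(z)\asymp q(a)$ and $|\nabla f(z)|\asymp|\nabla q(a)|$. We conclude with \eqref{qgrowth}, \eqref{qflat} and Lemma~\ref{l:lift}.
\end{proof}

\section{Appendix: Notations and classical results}\label{s:app}

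We write $\Pd$ for the probability measures with finite second moment, $\W_p$ for the Monge-Kantorovich distance of order $p$, and $\|\cdot\|_\rho$ for the norm of $L^2_\rho$. The space $(\Pd,\W_2)$ is complete, its closed balls are compact for $\W_1$, and $\W_1(\rho,\nu)=\sup_{\|u\|\le1}\int u\dd(\rho-\nu)\le\W_2(\rho,\nu)$. The metric slope is
\[
|\nabla|\J[\rho]=\limsup_{\nu\to\rho}\frac{(\J[\rho]-\J[\nu])^+}{\W_2(\rho,\nu)} .
\]

\subsection{Entropy and Fisher information}\label{s:ent}

Let $\mu=e^{-U}\dd x$ be a probability measure with $U$ locally Lipschitz. We set $\Ent(\rho|\mu)=\int\log(\rho/\mu)\dd\rho$ for absolutely continuous $\rho$, and $\I(\rho|\mu)=\int|\nabla\rho/\rho+\nabla U|^2\dd\rho$ for $\rho\in W^{1,1}_{\rm loc}$. Both are $+\infty$ otherwise, and both are convex in $\rho$ for the linear structure. One has
\begin{gather}
\int g\dd\rho\le\Ent(\rho|\mu)+\log\int e^g\dd\mu,\label{DV}\\
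\sqrt{\I(\rho|\gamma_u)}\le\sqrt{\I(\rho|\gamma_v)}+\|u-v\|.\label{shift}
\end{gather}
Let $\rho$ have finite entropy and let $\zeta\in C_c^\infty(\R^d;\R^d)$. The measure $\rho_t=({\rm id}+t\zeta)_\#\rho$ satisfies $\W_2(\rho_t,\rho)\le|t|\,\|\zeta\|_\rho$, and the derivative of $\Ent(\rho_t|\mu)$ at $0$ is $\int(\nabla U\cdot\zeta-\dive\zeta)\dd\rho$. By the Riesz representation theorem,
\begin{equation}\label{fisher}
\sqrt{\I(\rho|\mu)}\le|\nabla|\Ent(\cdot|\mu)[\rho].
\end{equation}

The logarithmic Sobolev inequality for $\mu$ reads $\Ent(\cdot|\mu)\le C\,\I(\cdot|\mu)$. It follows from the defective inequality $\Ent\le A(1+\I)$ together with a Poincar\'e inequality, and $C$ then depends only on their constants \cite[Proposition 5.1.3]{BGL}. It implies Talagrand's inequality $\W_2^2(\cdot,\mu)\le4C\,\Ent(\cdot|\mu)$, see \cite{OV,BoGL}.

\subsection{Convexity and gradient trajectories}\label{s:conv}

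Let $\J$ be proper, lower semi-continuous and $\lambda$-convex along generalised geodesics \cite[Definition 9.2.4]{AGS}, with $\min\J=0$. By \cite[Theorem 2.4.9]{AGS},
\begin{equation}\label{hwi}
\J[\nu]\ge\J[\rho]-|\nabla|\J[\rho]\,\W_2(\rho,\nu)+\tfrac\lambda2\W_2^2(\rho,\nu).
\end{equation}
From each $\rho_0\in\dom\J$ starts a unique gradient trajectory \cite[Theorems 11.1.4 and 11.2.1]{AGS}. The trajectory and its energy are locally absolutely continuous, and $\frac{\rm d}{{\rm d}t}\J[\rho_t]=-|\dot\rho|^2$ almost everywhere, where $|\dot\rho|$ is the metric speed. The evolution variational inequality shows that, for $\nu\in\Sm$,
\begin{equation}\label{evi}
t\mapsto\tfrac12e^{\lambda t}\,\W_2^2(\rho_t,\nu)+\int_0^te^{\lambda s}\J[\rho_s]\dd s\quad\text{is non-increasing.}
\end{equation}

Suppose finally that $X\mapsto\J[{\rm law}\,X]-\frac\lambda2\E|X|^2$ is convex on square integrable random vectors. Then $\J$ is $\lambda$-convex along every coupling, hence along generalised geodesics. If $\xi(X)-\lambda X$ is a subgradient of this convex function at $X$, then $\xi\in\partial\J[{\rm law}\,X]$, and the slope is at most $\|\xi(X)\|_{L^2}$. If $\dot X_t=-\xi_t(X_t)$ for gradient fields $\xi_t$ of this kind, the laws of $X_t$ form a gradient trajectory.

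\end{document}
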